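\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[colorlinks=true, citecolor=cyan, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\si}{s^{(0)}}
\newcommand{\oD}{\overline{D}}

\title[A short proof of a persistence criterion]{A short proof of the persistence criterion for a chemostat with variable inputs and delayed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez Cartabia found a necessary and sufficient condition for persistence in a single-species chemostat with time-dependent nutrient input, time-dependent washout and a delay of arbitrary size. We give a short, self-contained proof of this criterion. We divide a solution of the linearized equation by the biomass and multiply by an exponential weight. Necessity follows by looking at a minimum point of the resulting function, and sufficiency by looking at a maximum point. The argument also gives uniform persistence, and it does not require a positive lower bound for the nutrient input.
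\end{abstract}

\maketitle

\section{Introduction}

A chemostat is a stirred vessel in which a population of microorganisms feeds on one limiting nutrient, while fresh medium flows in and the mixture flows out at the same rate. Its mathematical theory is presented in \cite{SW}. When the operating conditions change with time, and consumed nutrient takes a time $\tau\geq 0$ to become biomass, one arrives at the model of \cite{ARS,RC}:
\begin{equation}\label{system}
  \left\{\begin{aligned}
  s'(t)&=\bigl(\si(t)-s(t)\bigr)D(t)-x(t)p(s(t)),& t\geq 0,\\
  x'(t)&=-D(t)x(t)+x(t-\tau)p(s(t-\tau))e^{-\int_{t-\tau}^tD(r)\,dr},& t\geq 0.
  \end{aligned}\right.
\end{equation}
The unknowns are the nutrient $s$ and the biomass $x$, and their values on $[-\tau,0]$ are prescribed continuous non-negative functions. The input concentration $\si$ and the washout rate $D$ are continuous and non-negative on $[-\tau,\infty)$. The uptake function $p\in C^1([0,\infty))$ satisfies $p(0)=0$ and $p'>0$.

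The problem of persistence is to decide whether the biomass stays bounded away from zero. Ellermeyer \cite{E} solved it for constant $\si$ and $D$. Ellermeyer, Pilyugin and Redheffer \cite{EPR} solved it for variable input, constant washout and $\tau=0$. The general case was settled by Rodriguez Cartabia \cite[Theorem 2.1]{RC}, whose criterion involves a weight $\varphi$ built from the linearization of \eqref{system}. The proof in \cite{RC} derives a nonlinear integral equation for $\varphi$ and develops monotonicity, perturbation and contraction estimates for that equation. The same estimates are used in \cite{RCS} to obtain uniform persistence, and the method is adapted to discrete time in \cite{ARC}. We know of no other proof of the criterion.

The purpose of this note is to prove the criterion without the integral equation or any of these estimates. We use a single lemma, which computes the derivative of $c/x$, where $c$ solves the linearized equation. Each implication then follows by evaluating this derivative at one point.

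The tools are classical. The quotient $c/x$ is Bernoulli's substitution for the logistic equation. Controlling a delayed term at an extremum point is the device of Razumikhin and Halanay, see \cite{H}. The mass balance that we need is the one in \cite{E} and \cite[Lemma 4.1]{RC}, written in the time-shifted form used for autonomous models in \cite{WX}. Comparison with the linearization is also a known route to persistence for other delay equations, see \cite{FOS,OS}. No result of these works is assumed in our proof.

Section \ref{secmain} contains the definitions and the statement of the criterion. Section \ref{seccases} discusses some particular cases and compares our argument with the original one. The proof is in Section \ref{secproof}.

\section{Main result}\label{secmain}

We keep the terminology and notation of \cite{RC}.

\begin{defi}[Non-null initial conditions]
An initial condition is \emph{non-null} if $x(0)>0$, or if $s$ and $x$ are both positive at some point of $[-\tau,0]$.
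\end{defi}

\begin{defi}[Persistence]
System \eqref{system} is \emph{persistent} when each solution with non-null initial condition satisfies $\liminf_{t\to\infty}x(t)>0$.
\end{defi}

\subsection{Persistence criterion}

Let $z$ be a \emph{washout solution}, that is,
\begin{equation}\label{eqz}
  z'(t)=\bigl(\si(t)-z(t)\bigr)D(t)\quad\text{for }t\geq 0,\qquad z(0)>0,
\end{equation}
extended to $[-\tau,0]$ in any continuous non-negative way. Let $c$ solve the linear equation
\begin{equation}\label{eqc}
  c'(t)=-D(t)c(t)+c(t-\tau)p(z(t-\tau))e^{-\int_{t-\tau}^tD(r)\,dr},\quad t\geq 0,
\end{equation}
with any continuous non-negative data on $[-\tau,0]$ such that $c(0)>0$. Then $c$ is positive on $[0,\infty)$, and we set
\begin{equation}\label{eqphi}
  \varphi(t):=\frac{c(t)}{c(t+\tau)}e^{-\int_t^{t+\tau}D(r)\,dr},\quad t\geq-\tau.
\end{equation}

\begin{thm}[Persistence criterion]\label{main}
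Let $\tau\geq 0$. Suppose that $\si$ and $D$ are bounded and that $\int_0^\infty D(r)\,dr=\infty$. Fix any $z$ and $\varphi$ as above. Then System \eqref{system} is persistent if and only if there exist $\eta>0$ and $T>0$ such that
\begin{equation}\label{condition}
  \int_{t_1}^{t_2}p(z(t-\tau))\varphi(t-\tau)\,dt>\int_{t_1}^{t_2}\bigl(D(t)+\eta\bigr)\,dt
\end{equation}
whenever $t_1>T$ and $t_2-t_1>T$.
\end{thm}

This is \cite[Theorem 2.1]{RC}, except that the hypothesis $\inf\si>0$ made there has been dropped.

By \eqref{eqc} and \eqref{eqphi} we have $c'(t)/c(t)=p(z(t-\tau))\varphi(t-\tau)-D(t)$. Hence condition \eqref{condition} says exactly that
\begin{equation}\label{growth}
  c(t_2)>c(t_1)e^{\eta(t_2-t_1)}\quad\text{whenever }t_1>T\text{ and }t_2-t_1>T,
\end{equation}
and this is the form in which we use it. We also fix the constants
\begin{gather*}
  \oD:=\sup D,\qquad R:=1+\max\bigl\{z(0),\sup\si\bigr\},\\
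  M:=p(R),\qquad K:=\min_{[0,R]}p'>0,\qquad L:=\max_{[0,R]}p',
\end{gather*}
none of which depends on a solution of \eqref{system}.

\section{Particular cases and previous results}\label{seccases}

Nothing in this section is used in the proof of Theorem \ref{main}.

\subsection{Uniform persistence}

Our proof of necessity uses only one persistent solution, and our proof of sufficiency ends with an explicit bound. Together they establish the following statement.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, suppose that one solution with non-null initial condition satisfies $\liminf_{t\to\infty}x(t)>0$. Then \eqref{condition} holds for some $\eta$ and $T$, and every solution with non-null initial condition satisfies
$$\liminf_{t\to\infty}x(t)\geq\frac{\eta}{4L}\,e^{-\eta T-\oD(T+\tau)}.$$
\end{cor}

For $\inf\si>0$, the fact that persistence implies uniform persistence is due to Rodriguez Cartabia and Sep\'ulveda Oehninger \cite[Theorem 2.1]{RCS}, who also control the time needed to reach the lower bound. That one persistent solution is enough was observed by Amster and Rodriguez Cartabia \cite{ARC}, for a discrete model and for the continuous model without delay.

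\subsection{Constant or periodic nutrient input and washout}

If $\si$ and $D$ are positive constants, we may take $z=\si$ and $c(t)=e^{\mu t}$, where $\mu$ is the only real zero of the increasing function
$$\mu\mapsto \mu+D-p(\si)e^{-(\mu+D)\tau}.$$
Then \eqref{growth} holds for some $\eta$ and $T$ if and only if $\mu>0$, that is, $p(\si)e^{-D\tau}>D$. This is the condition of \cite{E}.

If $D$, $z$ and $\varphi$ have a common period, then \eqref{condition} amounts to saying that the mean of $p(z)\varphi$ exceeds the mean of $D$. For periodic data, the existence and uniqueness of such $z$ and $\varphi$ is a separate result \cite[Theorem 3.1]{RC}, which we do not revisit.

\subsection{The original proof}

Both proofs start from the mass balance, which shows that $z-s$ is eventually small precisely when $x$ is small. For $\tau=0$ one has $\varphi=1$, so the growth rates $c'/c$ and $x'/x$ differ by $p(z)-p(s)$ and can be compared at every instant, as in \cite{EPR}.

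For $\tau>0$ these rates contain $\varphi$ and the analogous weight $\psi$ built from $x$, and the work in \cite{RC} consists in comparing the two weights. Necessity rests on a decomposition of the time interval according to the size of $\psi/\varphi$ (Lemma 4.3 there). Sufficiency rests on the construction of an intermediate weight (Lemma 4.4), on a decay estimate obtained from the zeros of the difference of two weights (Lemma 4.5), and on their combination (Lemma 4.6). We avoid these four lemmas by comparing the growth rates only at one instant, chosen so that the delayed terms satisfy the required inequality automatically.

\section{Proof of the main result}\label{secproof}

We begin with the elementary properties of solutions. The second equation of \eqref{system} is equivalent to
\begin{equation}\label{integrated}
  x(t)e^{\int_0^tD(r)\,dr}=x(0)+\int_{-\tau}^{t-\tau}x(h)p(s(h))e^{\int_0^hD(r)\,dr}\,dh,\quad t\geq 0.
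\end{equation}
Solutions are unique, global and non-negative. Indeed, if $\tau>0$, then on each successive interval of length $\tau$ formula \eqref{integrated} determines $x\geq 0$, and $s$ solves a scalar ordinary differential equation; it stays non-negative because $p(0)=0$, and it cannot blow up because $s'\leq\si D$. If $\tau=0$, the non-negative quadrant is invariant and $(s+x)'\leq\si D$.

The right-hand side of \eqref{integrated} is non-decreasing in $t$. For a non-null initial condition it is positive at $t=\tau$, so $x>0$ on $[\tau,\infty)$. The same formula holds with $(z,c)$ in place of $(s,x)$. In particular,
\begin{equation}\label{decay}
  x(t)\geq x(h)e^{-\oD(t-h)}\quad\text{and}\quad c(t)\geq c(h)e^{-\oD(t-h)}\qquad\text{for }t\geq h\geq 0.
\end{equation}
Finally, solving \eqref{eqz} shows that $z(t)$ is a weighted average of $z(0)$ and values of $\si$, so $0\leq z(t)\leq R-1$ for $t\geq 0$.

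\subsection{Main ideas of the proof}

For a logistic equation $x'=(m(t)-x)x$ and its linearization $c'=m(t)c$, the quotient $v=c/x$ satisfies $v'/v=x$. Lemma \ref{quotient} shows that the chemostat obeys a similar law, with an extra term proportional to $v(t-\tau)/v(t)-1$. Let $\lambda>0$. At a point where $e^{-\lambda t}v(t)$ is minimal this expression is at least $-\lambda\tau$, and at a point where $e^{-\lambda t}v(t)$ is maximal it is at most $0$. These two bounds give the two halves of the theorem.

\subsection{A preliminary result}

\begin{lem}\label{quotient}
Under the hypotheses of Theorem \ref{main}, let $(s,x)$ be a solution with non-null initial condition, and let $v:=c/x$ on $[\tau,\infty)$. For all sufficiently large $t$ we have $x(t)\leq R$ and
\begin{equation}\label{key}
  \frac{v'(t)}{v(t)}=a(t)\left(\frac{v(t-\tau)}{v(t)}-1\right)+b(t)\,x(t-\tau)+\varepsilon(t),
\end{equation}
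where $0\leq a(t)\leq M$, $K\leq b(t)\leq L$, and $\varepsilon(t)\to 0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For $t\geq 0$ put
$$u(t):=x(t+\tau)e^{\int_t^{t+\tau}D(r)\,dr},\qquad \rho(t):=z(t)-s(t)-u(t).$$
We have $x\leq u$ because \eqref{integrated} is non-decreasing. The second equation of \eqref{system} gives $u'=-Du+xp(s)$, so the first one and \eqref{eqz} give $\rho'=-D\rho$. As the integral of $D$ diverges, $\rho(t)\to 0$. Hence $s+x\leq z-\rho\leq R$ for large times.

Now let $t$ be large and write $h=t-\tau$. Since $e^{-\int_h^tD(r)\,dr}=x(t)/u(h)$, the equations for $c$ and $x$ read
\begin{align*}
  \frac{c'(t)}{c(t)}&=-D(t)+\frac{x(h)}{u(h)}\,p(z(h))\,\frac{v(h)}{v(t)},\\
  \frac{x'(t)}{x(t)}&=-D(t)+\frac{x(h)}{u(h)}\,p(s(h)).
\end{align*}
Both $s(h)$ and $z(h)$ lie in $[0,R]$, so the mean value theorem provides $b(t)\in[K,L]$ with
$$p(s(h))=p(z(h))-b(t)\bigl(u(h)+\rho(h)\bigr).$$
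Inserting this and subtracting the two equations, we obtain \eqref{key} with
$$a(t):=\frac{x(h)}{u(h)}\,p(z(h)),\qquad \varepsilon(t):=\frac{x(h)}{u(h)}\,b(t)\rho(h).$$
These functions have the stated properties because $0<x(h)/u(h)\leq 1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of necessity]
Take a solution with non-null initial condition and $\delta>0$ such that $x(t)\geq\delta$ for large $t$. Set
$$\lambda:=\frac{K\delta}{2+M\tau}.$$
Choose $t_0>2\tau$ so that, on $[t_0,\infty)$, Lemma \ref{quotient} applies, $x\geq\delta$ and $|\varepsilon|<\lambda$. Given $t_2>t_1\geq t_0$, let $t_*$ be a point where $e^{-\lambda t}v(t)$ attains its \emph{minimum} over $[t_1,t_2]$.

Suppose that $t_*>t_1+\tau$. Comparing with the values to the left of $t_*$, we get
$$\frac{v'(t_*)}{v(t_*)}\leq\lambda\qquad\text{and}\qquad\frac{v(t_*-\tau)}{v(t_*)}\geq e^{-\lambda\tau}\geq 1-\lambda\tau.$$
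Then \eqref{key} at $t_*$ yields $\lambda>-M\lambda\tau+K\delta-\lambda=\lambda$, which is absurd.

Thus $t_*\leq t_1+\tau$. The minimality of $t_*$, the bounds $\delta\leq x\leq R$ and \eqref{decay} now give
$$c(t_2)\geq\frac{x(t_2)}{x(t_*)}\,c(t_*)\,e^{\lambda(t_2-t_*)}\geq\frac{\delta}{R}\,e^{-(\oD+\lambda)\tau}\,c(t_1)\,e^{\lambda(t_2-t_1)}.$$
So \eqref{growth} holds with $\eta=\lambda/2$ and any $T\geq t_0$ such that $e^{\eta T}\geq(R/\delta)e^{(\oD+\lambda)\tau}$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Assume \eqref{growth}, and set $\lambda:=\eta/2$ and $\kappa:=e^{-(\oD+\eta)T}$. Using \eqref{growth} when $t-h>T$ and \eqref{decay} when $t-h\leq T$, we have
\begin{equation}\label{allgaps}
  c(t)\geq\kappa\,c(h)\,e^{2\lambda(t-h)}\quad\text{for all }t\geq h>T.
\end{equation}
Take any solution with non-null initial condition. Fix $t_1>\max\{T,2\tau\}$ so that, on $[t_1,\infty)$, Lemma \ref{quotient} applies and $|\varepsilon|\leq\lambda/2$. Given $t_2>t_1$, let $t_*$ be a point where $e^{-\lambda t}v(t)$ attains its \emph{maximum} over $[t_1,t_2]$. The maximality of $t_*$ and \eqref{allgaps} give
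\begin{equation}\label{lower}
  x(t_2)\geq\frac{c(t_2)}{c(t_*)}\,x(t_*)\,e^{-\lambda(t_2-t_*)}\geq\kappa\,x(t_*)\,e^{\lambda(t_2-t_*)}.
\end{equation}
Since $x(t_2)\leq R$ and $x$ has a positive minimum on $[t_1,t_1+\tau]$, this forces $t_*>t_1+\tau$ once $t_2$ is large enough. For such $t_2$, comparing with the values to the left of $t_*$, we get
$$\frac{v'(t_*)}{v(t_*)}\geq\lambda\qquad\text{and}\qquad\frac{v(t_*-\tau)}{v(t_*)}\leq e^{-\lambda\tau}\leq 1.$$
Then \eqref{key} at $t_*$ yields $\lambda\leq Lx(t_*-\tau)+\lambda/2$, that is, $x(t_*-\tau)\geq\eta/(4L)$. By \eqref{lower} and \eqref{decay},
$$x(t_2)\geq\kappa\,x(t_*)\geq\kappa\,e^{-\oD\tau}x(t_*-\tau)\geq\frac{\eta}{4L}\,e^{-\eta T-\oD(T+\tau)}$$
for all sufficiently large $t_2$. Hence System \eqref{system} is persistent.
\end{proof}

\end{document}
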